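\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Si}{S_\infty}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ind}{ind}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\title{Forced fixed points for orientation preserving homeomorphisms of non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel's fixed point theorem, and its extensions by Le Calvez and Xavier, deduce a fixed point from the behaviour of finitely many orbits. We consider the same problem for arbitrary mapping classes of non-compact surfaces, of finite or infinite type. We prove that every orientation preserving class has a representative whose fixed points cannot cancel each other. This determines exactly which classes force fixed points of positive index. When no end is fixed, it also determines which classes force a fixed point, and the least number of fixed points counted with multiplicity.
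\end{abstract}

\section{Introduction}

A few orbits of a surface homeomorphism can force it to have a fixed point. The model statement is due to Handel \cite{handel}, and concerns an orientation preserving homeomorphism $f$ of the open unit disk $\D$ with orbits running from $\alpha_i\in\partial\D$ to $\omega_i\in\partial\D$, $i\in\Z/n\Z$, $n\geq3$. The pairs $(\alpha_i,\omega_i)$ form a {\it cycle of links} if each of them separates the next one. The cycle is {\it elliptic} if, in the cyclic order of the set $\ell$ of all these points, $\alpha_{i+1}$ equals or follows $\omega_{i-1}$ and is followed by $\omega_i$. It is {\it non-degenerate} if no pair is the reverse of another one. Le Calvez \cite{lc1} sharpened Handel's theorem, and Xavier \cite{x1,x2} brought it to the following form.

\begin{teo}[\cite{x2}]\label{xavier}
If $f$ has orbits forming a non-degenerate elliptic cycle of links, and extends to a homeomorphism of $\D\cup\ell$, then there is a simple closed curve of index $1$.
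\end{teo}

Xavier also found a second family of cycles forcing a fixed point, the hyperbolic ones, and constructed fixed point free homeomorphisms to show the limits of such statements.

These results use finitely many orbits, and only their endpoints. Behind them lies a general question: {\it given an invariant set $K$, which fixed points are present in every homeomorphism isotopic to $f$ relative to $K$?} After removing $K$, this is a question about a mapping class of a non-compact surface, which has infinite type when $K$ is infinite. One has to find the obstructions, and then construct a representative with no other fixed points.

For compact surfaces the obstructions are those of Nielsen \cite{nielsen}, and the construction was carried out by Jiang and Guo \cite{jg} (see also \cite{ivanov}), starting from Thurston's classification. We know of no such construction in infinite type. The classification results of \cite{bft} require tameness assumptions. Homotopy Brouwer theory \cite{handel,leroux,bavard,schuback} studies finitely many orbits of a homeomorphism which is already free of fixed points. In this paper we give a construction which applies to every class.

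Throughout, $S$ is a connected, orientable, non-compact surface without boundary and with non-abelian fundamental group, and $f$ is an orientation preserving homeomorphism of $S$. Write $S=\Hy/\Gamma$, where $\Hy$ is the hyperbolic plane and the limit set of $\Gamma$ is the whole circle at infinity $\Si$. Every lift $F$ of $f$ extends to $\Si$, and the extension does not change during an isotopy. We say that $F$ is
\begin{itemize}
\item {\it elliptic} if it has no fixed point in $\Si$,
\item {\it neutral} if it has one or two,
\item {\it hyperbolic} if it has at least three.
\end{itemize}
Our main result is the following.

\begin{teo}\label{main}
There is a homeomorphism $g$ isotopic to $f$, with isolated fixed points, such that for every lift $G$ of $g$:
\begin{enumerate}
\item if $G$ is elliptic, it has exactly one fixed point in $\Hy$, of index $1$;
\item if $G$ is neutral, it has no fixed point in $\Hy$;
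\item if $G$ is hyperbolic, all its fixed points in $\Hy$ have negative index.
\end{enumerate}
\end{teo}

The representative $g$ is optimal in the following sense. Recall that the projection to $S$ of the fixed points of a lift is called a {\it Nielsen class}.

\begin{teo}\label{opt}
Let $h$ be any homeomorphism isotopic to $f$.
\begin{enumerate}
\item The Nielsen class of every elliptic lift of $h$ is compact and has index $1$. Hence $f$ is isotopic to a homeomorphism having only isolated fixed points of negative index if and only if it has no elliptic lift.
\item Suppose that $f$ fixes no end of $S$. Then the Nielsen class of a lift of $h$ has index $1$, zero or negative according as the lift is elliptic, neutral or hyperbolic. Hence $f$ is isotopic to a fixed point free homeomorphism if and only if all its lifts are neutral. Moreover $\fix(g)$ is finite, and whenever $\fix(h)$ is finite,
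$$\sum_{x\in\fix(h)}|\ind(h,x)|\ \geq\ \sum_{x\in\fix(g)}|\ind(g,x)|.$$
\end{enumerate}
\end{teo}

In the disk, we obtain a converse to the index $1$ theorems for arbitrarily many orbits.

\begin{cor}\label{disk}
Let $f$ be an orientation preserving homeomorphism of $\D$. Let $K\subset\D$ be a non-empty, closed, totally disconnected invariant set containing no fixed point. Exactly one of the following holds.
\begin{enumerate}
\item The restriction of $f$ to $\D\setminus K$ has an elliptic lift, and every homeomorphism isotopic to $f$ relative to $K$ has a compact isolated set of fixed points of index $1$.
\item The map $f$ is isotopic relative to $K$ to a homeomorphism whose fixed points are isolated and of negative index, and all of whose other points are wandering.
\end{enumerate}
The first case holds when $K$ is compact, and when $K$ is the union of the orbits in Theorem \ref{xavier}.
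\end{cor}

Some comments on these statements are in order.

\subsubsection*{Cantor minimal sets.}
Let $K$ be a Cantor minimal set of an orientation preserving homeomorphism of a closed surface. No end of the complement of $K$ is fixed. So Theorem \ref{opt} decides whether $K$ forces a fixed point, and gives the least number of fixed points counted with multiplicity. No smoothness or tameness is needed.

\subsubsection*{The hypothesis on the ends cannot be dropped.}
The identity of $S$ has a hyperbolic lift. However, it is isotopic to the time one map of a flow all of whose orbits leave every compact set.

\subsubsection*{What is not proved.}
When $f$ fixes an end, some points of negative index can be pushed to infinity, and we do not determine which ones. Also, we do not merge the points of negative index of one Nielsen class into a single point, as is done in \cite{jg} for compact surfaces. This is why the count in Theorem \ref{opt} is with multiplicity.

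\subsubsection*{The method.}
We do not use Thurston's classification. We fix an ideal triangulation, and let each lift direct the edges by comparing its least displacements on their two sides. We then realize all these directions by a single homeomorphism. The index of a triangle turns out to be $1$ minus its number of outgoing sides. Reading indices at infinity goes back to Nielsen \cite{nielsen}. The use of extremal displacements was suggested by Thurston's proof of the earthquake theorem \cite{thurston}.

\medskip
Section \ref{prel} fixes the notation and defines the directions. Section \ref{tech} contains two lemmas showing that the directions given by different lifts are compatible. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{opt} and Corollary \ref{disk} in Section \ref{last}.

\section{Preliminaries}\label{prel}

\subsection{The circle at infinity.}

We use the following facts, for which we refer to \cite{cc}, and to \cite{epstein,bcl} for the last one. Consider complete hyperbolic surfaces whose groups have limit set $\Si$. Any lift of a homeomorphism between two of them extends to a homeomorphism of $\Hy\cup\Si$. Its values on $\Si$ depend only on the induced isomorphism of the groups. In particular, the type of a lift does not depend on the metric. Finally, two homeomorphisms of $S$ inducing the same outer automorphism of $\Gamma$ are isotopic.

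If $F\neq F'$ are lifts of $f$, then $F'F^{-1}$ is a non-trivial element of $\Gamma$, so it has one or two fixed points in $\Si$. No element of $\Gamma$ exchanges two points of $\Si$. We write $Z(F)$ for the group of elements of $\Gamma$ commuting with $F$.

We denote by $(u,v)$ the open arc of $\Si$ going counterclockwise from $u$ to $v$. If $F$ has a fixed point in $\Si$, let $\hat F:\R\to\R$ be the lift of $F|_{\Si}$ which has fixed points. The {\it sign} of $x\in\Si$ is the sign of $\hat F(x)-x$. If $u$ has sign $+$ and $v$ has sign $-$, then $F([u,v])\subset(u,v)$.

For an open arc $I$ with distinct endpoints, choose a projective coordinate preserving the orientation in which $I=(0,\infty)$, and put $d_I(x,y)=\log(y/x)$ for $x,y\in I$. We will use the usual monotonicity of cross-ratios:
\begin{equation}\label{hilbert}
0<\frac{d_{I'}(x,y)}{d_I(x,y)}<1\qquad\text{if } I\subsetneq I' \text{ and } x,y\in I,\ x\neq y .
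\end{equation}

\subsection{Ideal triangulations.}\label{tri}

Suppose that $S$ is obtained from ideal triangles by gluing their sides in pairs. Gluing without shear gives a complete metric, for which the triangulation lifts to the Farey tessellation $T$ of $\Hy$. We call the triangulation {\it admissible} if the limit set of the resulting group $\Gamma$ is $\Si$.

Admissible triangulations exist. Indeed, $S$ is an open regular neighbourhood of a connected locally finite graph \cite{whitehead}. Remove the branches which are trees, erase the vertices of valence two and split those of valence more than three. The graph is then trivalent, and each edge lies on a closed reduced path. For the dual triangulation, $\Gamma$ acts minimally on the dual tree of $T$. So every closed arc cut off by an edge of $T$ contains a fixed point of a non-trivial element of $\Gamma$, and the limit set is $\Si$.

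We fix an admissible triangulation. Triangles are open unless otherwise stated. The vertices of $T$ are dense in $\Si$, and $\Gamma$ acts freely on the edges and on the triangles. For a lift $F$, an edge $e$ and a triangle $t$, we write $Fe$ and $Ft$ for the {\it geodesic} and the {\it ideal triangle} spanned by the images of the vertices.

Only finitely many edges of $T$ have Euclidean diameter larger than a given positive number. By uniform continuity the same holds for $FT$ and $F^{-1}T$, which are therefore locally finite tessellations of $\Hy$. They are $\Gamma$-invariant and do not depend on the lift $F$.

\subsection{Directing the edges.}\label{dir}

Let $F$ be a lift of $f$, and $e$ an edge of $T$ whose endpoints $u,v$ are not fixed by $F$. Put $L=(u,v)$ and $R=(v,u)$. There are three possibilities.

\begin{enumerate}
\item $F$ exchanges $u$ and $v$. We say that $e$ is {\it flipped}. Then $F$ is elliptic.
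\item The edge $e$ is not flipped, and $Fu,Fv$ both lie in the closure of one of the arcs $L$, $R$. We say that $e$ {\it points} to this arc.
\item $Fe$ crosses $e$. We say that $F$ {\it crosses $e$ positively} if $Fu\in L$ and $Fv\in R$, and {\it negatively} if $Fu\in R$ and $Fv\in L$. Put $\sigma=1$ or $\sigma=-1$ accordingly, and for $I\in\{L,R\}$ let
$$m(I)=\min\{\sigma\, d_I(x,Fx):\ x\in I\cap F^{-1}I\}.$$
The set $I\cap F^{-1}I$ is an arc and the function tends to $+\infty$ at both its ends, so the minimum exists. Note that $m(I)\leq0$ if and only if $I$ contains a fixed point of $F$. We say that $e$ {\it points} to the arc with the smaller value of $m$. If the two values are equal, $e$ is {\it undecided}.
\end{enumerate}

We say that $e$ {\it points weakly} to $L$ if it points to $L$, or is undecided, or is flipped. A side of a triangle is {\it (weakly) outgoing} if it points (weakly) to its {\it outer arc}, the one which does not contain the third vertex. All these notions are unchanged when $(F,e)$ is replaced by $(\gamma F\gamma^{-1},\gamma e)$, $\gamma\in\Gamma$.

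\subsection{Fixed points of index zero.}

We will need the following removal lemma.

\begin{prop}[\cite{schmitt}; see also \cite{slaminka}]\label{zero}
Let $x$ be an isolated fixed point of index $0$ of an orientation preserving surface homeomorphism $g$, and $N$ a disk neighbourhood of $x$ containing no other fixed point. There is a homeomorphism which equals $g$ outside $N$ and has no fixed point in $N$.
\end{prop}

\section{Two technical lemmas}\label{tech}

In this section we fix an edge $e$ and consider all the lifts which cross it. Use the upper half-plane model with $u=0$, $v=\infty$, $L=(0,\infty)$ and $R=(-\infty,0)$. The {\it height} of a point $x$ of $L\cup R\cup e$ is $\log|x|$, and we identify $e$ with $\R$ by the height. For a lift $F$ crossing $e$, put
$$a(F)=e\cap F^{-1}e,\qquad b(F)=e\cap Fe .$$
The geodesics $F^{-1}e$ are distinct edges of one tessellation, and so are the geodesics $Fe$. So the maps $a$ and $b$ are injective, and their images are closed discrete subsets of $\R$.

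Let $D_F(x)=\log|Fx|-\log|x|$. We write $\min_L D_F$ for the minimum over $L\cap F^{-1}L$, and similarly for the other extrema. Define
$$s(F)=\begin{cases}\min_L D_F+\max_R D_F=m(L)-m(R)&\text{if $F$ crosses positively,}\\[2pt]
\max_L D_F+\min_R D_F=m(R)-m(L)&\text{if $F$ crosses negatively.}\end{cases}$$

\begin{lema}\label{mono}
If $a(F)>a(F')$ and $b(F)<b(F')$, then $s(F)<s(F')$. Moreover, if $a(F_n)\to\pm\infty$ and $b(F_n)\to\mp\infty$, then $s(F_n)\to\mp\infty$.
\end{lema}

\begin{proof}
The reflection $x\mapsto-x$ exchanges positive and negative crossings and preserves $a$, $b$ and $s$. So we may suppose that $F$ crosses positively. Put $\gamma=F'F^{-1}\in\Gamma\setminus\{1\}$.

A geodesic crossing $e$ determines two open arcs: the {\it upper} one, containing $v$, and the {\it lower} one, containing $u$. For a positive crossing, $F^{-1}L$ is the lower arc of $F^{-1}e$ and $FL$ is the upper arc of $Fe$. For a negative crossing, upper and lower are exchanged.

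\smallskip
{\it Case 1: $F'$ crosses positively.} The hypothesis gives $F'^{-1}L\subset F^{-1}L$ and $F'L\subset FL$, that is,
$$\gamma R\subset R,\qquad \gamma(FL)\subset FL .$$
So $\gamma$ maps $\overline R\cap\overline{FL}=[v,Fv]$ into itself, and $\gamma^{-1}$ maps $\overline L\cap\overline{FR}=[u,Fu]$ into itself. These arcs are disjoint. Hence $\gamma$ is hyperbolic, with attracting point in $[v,Fv]$ and repelling point in $[u,Fu]$. It follows that $\gamma$ moves the points of the arcs $L\cap FL=(Fu,v)$ and $R\cap FR=(Fv,u)$ in the direction of $v$.

If $x\in L\cap F'^{-1}L$, then $Fx\in L\cap FL$, so $F'x=\gamma Fx$ is higher than $Fx$. If $x\in R\cap F^{-1}R$, then $F'x\in R$, and again $F'x$ is higher than $Fx$. Therefore
\begin{equation}\label{both}
\textstyle\min_L D_F<\min_L D_{F'},\qquad \max_R D_F<\max_R D_{F'},
\end{equation}
and $s(F)<s(F')$.

\smallskip
{\it Case 2: $F'$ crosses negatively.} Let $x\in R\cap F^{-1}R$ and $x'\in R\cap F'^{-1}R$. Then $x$ lies in the upper arc of $F^{-1}e$ and $x'$ in the lower arc of $F'^{-1}e$, so $x$ is higher than $x'$. Also $Fx$ lies in the lower arc of $Fe$ and $F'x'$ in the upper arc of $F'e$, so $Fx$ is lower than $F'x'$. Thus $\max_R D_F<\min_R D_{F'}$.

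Comparing upper arcs gives $F^{-1}R\subset F'^{-1}L$, that is, $\gamma R\subset L$. Moreover $\gamma$ maps $FR$ onto $F'R$, and these two arcs are disjoint. So a fixed point $z\in\Si$ of $\gamma$ lies outside $R\cup FR\cup F'R$, and in particular $z\in L$. The point $x=F^{-1}z$ lies in $\overline L$ and satisfies $Fx=F'x=z$. It is neither $u$ nor $v$, because at these points $F$ and $F'$ take values in different arcs. Hence
$$\textstyle\min_L D_F\leq D_F(x)=D_{F'}(x)\leq\max_L D_{F'},$$
and again $s(F)<s(F')$.

\smallskip
Suppose now that $a(F_n)\to+\infty$ and $b(F_n)\to-\infty$. Passing to subsequences and reflecting, we may suppose that both sequences are monotone and that all the crossings are positive. By (\ref{both}), $\min_L D_{F_n}$ is bounded above. By local finiteness, the geodesics $F_n^{-1}e$ shrink to $v$ and the geodesics $F_ne$ shrink to $u$. So
$$\textstyle\max_R D_{F_n}\leq\log|F_nv|-\log|F_n^{-1}u|\longrightarrow-\infty .$$
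The other limit follows by exchanging $u$ and $v$.
\end{proof}

\begin{lema}\label{slide}
Divide the lifts crossing $e$ into two sets $P^+$ and $P^-$, with $s\geq0$ on $P^+$ and $s\leq0$ on $P^-$. There is an increasing homeomorphism $h_e$ of $e$ such that
$$h_e(b(F))>a(F)\ \text{ for } F\in P^+,\qquad h_e(b(F))<a(F)\ \text{ for } F\in P^- .$$
\end{lema}

\begin{proof}
Let $(b_k)_{k\in\Z}$ be an increasing sequence, unbounded in both directions, which contains all the points $b(F)$. Put
$$l_k=\sup\{a(F):F\in P^+,\ b(F)\leq b_k\},\qquad r_k=\inf\{a(F):F\in P^-,\ b(F)\geq b_k\}.$$
Both sequences are non-decreasing. By the second part of Lemma \ref{mono}, for any numbers $A,B$ only finitely many $F\in P^+$ satisfy $a(F)\geq A$ and $b(F)\leq B$. So $l_k$ is attained or equals $-\infty$, and $l_k\to-\infty$ as $k\to-\infty$. Likewise $r_k$ is attained or equals $+\infty$, and $r_k\to+\infty$ as $k\to+\infty$.

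We have $l_k<r_k$. Otherwise there would be $F\in P^+$ and $F'\in P^-$ with $a(F)>a(F')$ and $b(F)<b(F')$, whereas $s(F)\geq0\geq s(F')$. This contradicts Lemma \ref{mono}.

Choose $y_0\in(l_0,r_0)$. For $k>0$ choose inductively $y_k\in(\max(y_{k-1},l_k),r_k)$ with $y_k>\min(k,r_k-1)$, and proceed symmetrically for $k<0$. The sequence $(y_k)$ is increasing and unbounded in both directions. Take for $h_e$ the piecewise affine map with $h_e(b_k)=y_k$.
\end{proof}

\section{Proof of the main result}\label{proof}

We first count the outgoing sides of each triangle. Then we construct $g$, and show that these counts give its indices.

\subsection{The elliptic case.}

\begin{lema}\label{ell}
Let $F$ be elliptic, and give an arbitrary direction to each undecided edge. Then one of the following holds:
\begin{enumerate}
\item one edge is flipped and all the others point towards it;
\item no edge is flipped, one triangle has no outgoing side, and every other triangle has exactly one.
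\end{enumerate}
\end{lema}

\begin{proof}
For an open arc $I$ with distinct endpoints, let
$$\mu(I)=\inf\{|d_I(x,Fx)|:\ x\in I\cap F^{-1}I\}\in(0,\infty].$$
As $F$ has no fixed point in $\Si$, the infimum is attained when it is finite. By (\ref{hilbert}), $I\subsetneq I'$ implies $\mu(I')\leq\mu(I)$, and the inequality is strict if $\mu(I)<\infty$.

We claim that an edge $e$ points weakly to $L$ if and only if $\mu(L)\leq\mu(R)$, and that both values are infinite only when $e$ is flipped. If $F$ crosses $e$, then $\mu=m$ on $L$ and on $R$. If $e$ is flipped, both values are infinite. In the remaining case, say that $Fu,Fv\in\overline L$. The inclusion $F\overline L\subset\overline L$ would give a fixed point, so $FR\subsetneq L$ and $\mu(L)<\infty=\mu(R)$. This proves the claim.

Suppose that a triangle has two weakly outgoing sides, with outer arcs $L_1,L_2$ and opposite arcs $R_1,R_2$. Since $L_2\subsetneq R_1$ and $L_1\subsetneq R_2$,
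$$\mu(L_1)\leq\mu(R_1)\leq\mu(L_2)\leq\mu(R_2)\leq\mu(L_1).$$
So all these values are infinite, and both sides are flipped. This is absurd, as it gives $R_2=FL_2\subset FR_1=L_1$. Hence each triangle has at most one weakly outgoing side.

If an edge is flipped, the first alternative follows by induction on the distance to this edge. Suppose that no edge is flipped. At most one triangle has no outgoing side, because on the path between two such triangles some triangle would have two. If there were none, following the outgoing sides would give nested arcs $L_n$, shrinking to a point, with $\mu(L_n)<\infty$. Then $L_n$ would meet $FL_n$ for all $n$, and this point would be fixed.
\end{proof}

\subsection{The neutral and hyperbolic cases.}

\begin{lema}\label{hyp}
Let $F$ have a fixed point in $\Si$, and let $t$ be a triangle none of whose vertices is fixed.
\begin{enumerate}
\item If an edge points weakly to an arc, this arc contains a fixed point.
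\item The triangle $t$ has an outgoing side or two undecided sides.
\item If $F$ is neutral and two sides of $t$ are weakly outgoing, both are undecided.
\end{enumerate}
\end{lema}

\begin{proof}
1. Let $e$ point weakly to $L$. If $F$ crosses $e$ and $L$ contains no fixed point, then $m(L)>0\geq m(R)$, a contradiction. If $F$ does not cross $e$, then either $F\overline L\subset\overline L$ or $FR\subset L$. In both cases there is a fixed point in $L$.

2. Suppose that $t$ has no outgoing side. Then no outer arc begins with sign $+$ and ends with sign $-$. So the three vertices have the same sign, say $+$. Denote the sides by $e_i$, their outer arcs by $L_i$, and the opposite arcs by $R_i$.

Let $L_i=(u,v)$ contain a fixed point. Then $Fu\in L_i$. As $e_i$ is not outgoing, $Fv\in R_i$. So $F$ crosses $e_i$ positively, and
$$m(R_i)\leq m(L_i)\leq0 .$$
Among these indices $i$, choose one for which $m(L_i)$ is least. Let $x\in R_i$ realize $m(R_i)$, so that $Fx$ equals or precedes $x$ in $R_i$. The third vertex has sign $+$, hence $x$ and $Fx$ lie on the same side of it, in one arc $L_j$ with $j\neq i$. This arc contains a fixed point, since its first endpoint has sign $+$ and $x$ does not. By (\ref{hilbert}) and the choice of $i$,
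$$m(L_j)\leq d_{L_j}(x,Fx)\leq d_{R_i}(x,Fx)=m(R_i)\leq m(L_i)\leq m(L_j).$$
Equality holds throughout, so $e_i$ is undecided. Moreover $m(L_j)$ is also least, and the same argument shows that $e_j$ is undecided.

3. By item 1, $F$ has two fixed points, one in each of the two outer arcs. They divide $\Si$ into two arcs. If these arcs had opposite signs, one of the fixed points would be repelling, and the corresponding side would point away from it. So they have the same sign. Then $F$ crosses both sides, and all the values of $m$ are zero.
\end{proof}

\begin{prop}\label{decide}
One can give a direction to the undecided edges of all the lifts, in a $\Gamma$-invariant way, so that the following holds. If $F$ is a lift and $t$ is a triangle with no vertex fixed by $F$, then $t$ has exactly one outgoing side when $F$ is neutral, and at least one when $F$ is hyperbolic.
\end{prop}

\begin{proof}
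We have to choose one direction for each $\Gamma$-orbit of undecided pairs $(F,e)$. For elliptic lifts any choice will do.

Let $F$ be neutral. By Lemma \ref{hyp}, each undecided edge separates two fixed points. Choose one of the two points, and direct all the undecided edges towards it. This is invariant under $Z(F)$, which fixes both points, so it extends equivariantly to the conjugates of $F$. Items 2 and 3 of Lemma \ref{hyp} give exactly one outgoing side.

Finally, let $\mathcal V$ be the set of orbits of pairs $(F,t)$ where $F$ is hyperbolic, and $t$ has no fixed vertex and no outgoing side. Each element of $\mathcal V$ has two or three undecided sides. Each orbit of undecided pairs occurs at most twice as such a side. So any $n$ elements of $\mathcal V$ are incident to at least $n$ of these orbits. By M. Hall's marriage theorem for infinite families of finite sets \cite{hall}, we can assign to the elements of $\mathcal V$ undecided sides lying in distinct orbits. Direct each assigned side out of its triangle, and the remaining undecided edges arbitrarily.
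\end{proof}

From now on these directions are fixed, and ``points'' and ``outgoing'' take them into account.

\subsection{Construction of the homeomorphism.}

{\bf I. The two decompositions.} Take one edge $e$ in each $\Gamma$-orbit, with the notation of Section \ref{tech}. Let $P^-$ consist of the positive crossings for which $e$ points to $L$ and the negative crossings for which $e$ points to $R$. Let $P^+$ consist of the other crossings. By the definition of $s$, Lemma \ref{slide} applies. Extend the resulting maps $h_e$ equivariantly to all the edges of $T$.

Let $\mathcal A$ be the decomposition of $\Hy$ cut out by $T$ and $F^{-1}T$, and $\mathcal B_0$ the one cut out by $FT$ and $T$. They are locally finite. In the Klein model their faces are convex polygons with at most six sides, possibly with vertices at infinity. The incidences depend only on the cyclic order of the endpoints of the geodesics. So $F$ induces an isomorphism from $\mathcal A$ to $\mathcal B_0$, which sends the face $t\cap F^{-1}t'$ to the face $Ft\cap t'$.

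The edges of $FT$ cross each triangle of $T$ in disjoint chords. Move every endpoint of a chord lying on an edge $e$ to its image by $h_e$, keep the endpoints at infinity, and redraw the chords as geodesic segments. We obtain a $\Gamma$-invariant, locally finite decomposition $\mathcal B$ with convex faces, isomorphic to $\mathcal B_0$. The isomorphism from $\mathcal A$ to $\mathcal B$ descends to $S$, where it does not depend on $F$. We will realize it by a homeomorphism $g_0$.

\medskip
{\bf II. Definition of $g_0$.} Identify each triangle of $S$ with one of its lifts in the Klein model. Let $c$ be an open face of $\mathcal A$ in $S$, and $c'$ the corresponding face of $\mathcal B$. We say that $c$ is {\it overlapping} if $c\cap c'\neq\emptyset$. It then lifts to a face of the form $t\cap F^{-1}t$, where $F$ is determined by $t$. We say that such a face is {\it exceptional} if $F$ fixes a vertex of $t$. By convexity, the fixed vertices of $t$ are then vertices at infinity of both $c$ and $c'$. Choose points $o\in c$ and $o'\in c'$, with $o=o'$ if $c$ is overlapping.

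On the vertices of $\mathcal A$ the map $g_0$ is prescribed. On the $1$-cells, choose homeomorphisms satisfying two conditions.
\begin{enumerate}
\item If an edge of $T$ is sent to itself with the same orientation, $g_0$ has no fixed point on it.
\item Let $u$ be a fixed vertex of an exceptional face $c$. For $z\in\partial c\setminus\{u\}$ near $u$, the points $z$ and $g_0(z)$ are not on the same ray from $o$.
\end{enumerate}
On an edge as in the first condition, the second one is automatic. On any other $1$-cell ending at $u$, it holds as soon as $g_0$ moves the points near $u$ far enough away from $u$. This can be arranged for both faces adjacent to the $1$-cell.

Extend $g_0$ to each face by
$$g_0\big(o+\lambda(z-o)\big)=o'+\lambda^{\kappa(z)}\big(g_0(z)-o'\big),\qquad z\in\partial c,\ 0\leq\lambda\leq1 ,$$
where $\partial c$ includes the vertices at infinity. We take $\kappa=1$ if $c$ is not exceptional. Otherwise $\kappa:\partial c\to[1,2]$ is continuous, equals $2$ at the fixed vertices, and equals $1$ outside the neighbourhoods of these vertices given by the second condition.

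By local finiteness, $g_0$ is a homeomorphism. To each lift $F$ of $f$ corresponds a lift $G_0$ of $g_0$ inducing the same automorphism of $\Gamma$. So $g_0$ is isotopic to $f$, and $G_0=F$ on $\Si$.

\medskip
{\bf III. The fixed points of $g_0$.} Consider an open $1$-cell of $\mathcal A$ which belongs to only one of $T$ and $F^{-1}T$. Either it lies in an edge of $T$ and its image lies inside a triangle, or the other way round. So it contains no fixed point.

An edge $e$ common to $T$ and $F^{-1}T$ is sent to the edge $Fe$ of $T$. It contains a fixed point of $G_0$ only if it is flipped, and then exactly one.

A vertex $e\cap F^{-1}e'$ is sent to a point of $e'$, so it can be fixed only if $e'=e$. In that case it is $a(F)$, and
\begin{equation}\label{ab}
G_0(a(F))=h_e(b(F))\neq a(F).
\end{equation}

Finally, only overlapping faces can contain fixed points. Suppose that $o+\lambda(z-o)$ is fixed, with $0<\lambda<1$. Then $z$ and $g_0(z)$ lie on the same ray from $o$. If $\kappa(z)=1$ we get $g_0(z)=z$, which we have just excluded. Otherwise $z$ is a fixed vertex and $\lambda^2=\lambda$, which is absurd. So $o$ is the only fixed point in the face.

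In particular, $\fix(g_0)$ is closed and discrete, and each lift has at most one fixed point in each triangle.

\subsection{The indices.}

\begin{lema}\label{index}
Let $t$ be a triangle with no vertex fixed by $F$ and no flipped side. The index of $G_0$ on $t$ is $1$ minus the number of outgoing sides of $t$.
\end{lema}

\begin{proof}
We work in the Klein model. The map $G_0$ is continuous on the closed Euclidean triangle $\overline t$ and has no fixed point on its boundary. Choose $p\in t$ and put
$$w(z)=\frac{G_0(z)-z}{z-p},\qquad z\in\partial t .$$
The index is $1$ plus the winding number of $w$. We compute the latter by counting the crossings of the positive real axis.

Let $e$ be a side with outer arc $L=(u,v)$. It is traversed from $u$ to $v$. Let $J$ be the set of $z\in e$ such that $G_0(z)$ is strictly on the outer side of $e$. On $\overline e$, the value $w(z)$ can be a positive real number only if $z\in J$. On $\overline J$ it is never a negative real number. So $e$ contributes nothing if $J$ is empty. If $J$ is an interval, the contribution depends only on the signs of $\operatorname{Im}w$ at its two ends: it is $-1$ for the signs $(+,-)$, and $0$ for equal signs. Note that $\operatorname{Im}w(z)>0$ when $G_0(z)$ is to the left of the line from $p$ to $z$.

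If $F$ does not cross $e$ and $e$ is not outgoing, $J$ is empty.

If $F$ does not cross $e$ and $e$ is outgoing, then $J=e$ and the signs are $(+,-)$.

If $F$ crosses $e$ positively, $J$ goes from $u$ to $a(F)$. The first sign is $+$. The second one is $-$ if and only if $G_0(a(F))$ lies between $u$ and $a(F)$.

If $F$ crosses $e$ negatively, $J$ goes from $a(F)$ to $v$. The second sign is $-$. The first one is $+$ if and only if $G_0(a(F))$ lies between $a(F)$ and $v$.

By (\ref{ab}) and the choice of $P^\pm$, in the last two cases the signs are $(+,-)$ exactly when $e$ points to $L$. So each outgoing side contributes $-1$, and the other sides contribute $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first remove the fixed points of the exceptional faces. In each such face choose a fixed vertex $u$. The segment $[o,u)$ is a closed subset of $S$, invariant under $g_0$. These segments form a locally finite disjoint family; let $X$ be their union. There is a homeomorphism $k:S\setminus X\to S$ which is the identity outside thin simply connected neighbourhoods of the segments, contained in the corresponding faces. The map $k^{-1}:S\to S$ is homotopic to the identity. So $g_1=k\,g_0\,k^{-1}$ is a homeomorphism of $S$ isotopic to $f$. Its fixed points are those of $g_0$ outside $X$, and $g_1=g_0$ near them.

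Next, remove the fixed points of index $0$ by Proposition \ref{zero}, using small disjoint disks. This does not change the isotopy class. Call the result $g$, and let $G$ be its lift corresponding to $F$.

By construction and Lemma \ref{index}, the fixed points of $G$ are the following. There is one point on each flipped edge. There is one point of index $1-j$ in each triangle which has no fixed vertex, no flipped side, and $j\neq1$ outgoing sides. (A triangle with a flipped side is sent to its neighbour, so it contains no fixed point.) The point on a flipped edge has index $1$, since $G_0$ reverses the edge and exchanges its two sides. The theorem now follows from Lemma \ref{ell} and Proposition \ref{decide}.
\end{proof}

\begin{obs}\label{local}
The construction works for any admissible triangulation. Moreover, $G^{\pm1}$ maps each triangle $t$ into the closure of the union of the triangles which meet $F^{\pm1}t$.
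\end{obs}

\section{Proof of Theorem \ref{opt} and Corollary \ref{disk}}\label{last}

Recall that $\xi\in\Si$ is {\it conical} if a geodesic ray ending at $\xi$ projects to a ray which returns infinitely often to some compact subset of $S$. The vertices of $T$ are not conical.

\begin{lema}\label{ends}
If $f$ fixes no end of $S$, every fixed point $\xi\in\Si$ of a lift $F$ is conical.
\end{lema}

\begin{proof}
Otherwise a geodesic ray ending at $\xi$ projects to a proper ray $r$. The rays $r$ and $f(r)$ tend to different ends, which are separated by a simple closed curve. They have lifts ending at $\xi$, and the tails of these lifts are separated by a lift of the curve. So $\xi$ is fixed by a non-trivial element of $\Gamma$. This element is not hyperbolic, as $\xi$ is not conical. So $\xi$ corresponds to a cusp of $S$, and this cusp is fixed by $f$, a contradiction.
\end{proof}

The next lemma is a form of an argument of Nielsen \cite{nielsen,ht}.

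\begin{lema}\label{conical}
Let $\xi\neq\eta$ be fixed points of $F$ in $\Si$. Suppose that $\xi$ is conical and is not in the limit set of $Z(F)$. Then there are arbitrarily small arcs around $\xi$ whose endpoints have opposite signs.
\end{lema}

\begin{proof}
Since $\xi$ is conical, there are $\gamma_n\in\Gamma$ and points $p\neq q$ of $\Si$ such that $\gamma_n^{-1}\xi\to p$, $\gamma_n^{-1}\eta\to q$, and $\gamma_n\to\xi$ locally uniformly outside $q$. Put $F_n=\gamma_n^{-1}F\gamma_n$. If $F_n=F_m$ for some $m$ and infinitely many $n$, then the corresponding elements $\gamma_n\gamma_m^{-1}$ lie in $Z(F)$, and $\xi$ is in the limit set of $Z(F)$. So we may suppose that the $F_n$ are distinct.

They all lie in $\Gamma F$. Hence, along a subsequence, there are $A,B\in\Si$ such that $F_n\to A$ locally uniformly on $\Si\setminus\{B\}$. As $F_n$ fixes $\gamma_n^{-1}\xi$ and $\gamma_n^{-1}\eta$, we get $\{A,B\}=\{p,q\}$. Let $I$ be a closed arc with $p$ in its interior and $q\notin I$. For large $n$, either $F_n$ or $F_n^{-1}$ maps $I$ into its interior. The arcs $\gamma_nI$ have the required properties.
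\end{proof}

\begin{prop}\label{forced}
If $f$ fixes no end, every hyperbolic lift $G$ of $g$ has a fixed point in $\Hy$.
\end{prop}

\begin{proof}
By Lemma \ref{ends}, no vertex of $T$ is fixed by the corresponding lift $F$. If $G$ has no fixed point, every triangle has exactly one outgoing side. Then any two directed rays of the dual tree merge, so they all converge to the same point of $\Si$. The directions are $\Gamma$-invariant, hence $Z(F)$ fixes this point. So $Z(F)$ is trivial or cyclic, and its limit set has at most two points.

We claim that there are three disjoint closed arcs whose endpoints have opposite signs. If $Z(F)$ is trivial, apply Lemma \ref{conical} to three fixed points. Otherwise, apply it to a fixed point outside the limit set of $Z(F)$, and take translates of a small arc by $Z(F)$.

The sign therefore changes at least four times around the circle. So there are two disjoint arcs which begin with sign $+$ and end with sign $-$, and we can take their endpoints to be vertices of $T$. Let $[p,q]$ be one of them. Some finite union of triangles is a polygon having $p$ and $q$ as vertices. Among its vertices in $[p,q]$ there are two consecutive ones with signs $+$ and $-$. The edge joining them points to an arc contained in $[p,q]$. Thus two edges point to disjoint arcs, and the directed rays through them cannot merge. This is a contradiction.
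\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
1. An elliptic lift $H$ of $h$ is a homeomorphism of the closed disk $\Hy\cup\Si$ with no fixed point on the boundary. So its fixed point set is compact and has index $1$. The group $Z(H)$ is trivial, since $H$ would fix the attracting or parabolic point of any non-trivial element of it. Hence $\fix(H)$ projects injectively, and the Nielsen class has index $1$. The last assertion follows from Theorem \ref{main}.

2. An isotopy from $h$ to $g$ extends continuously to the space of ends, where it acts as $f$. So the fixed points of all the maps of the isotopy lie in one compact subset of $S$. It follows that $\fix(g)$ is finite, and that corresponding Nielsen classes of $h$ and $g$ have the same index \cite{jiang}. By Theorem \ref{main} and Proposition \ref{forced}, this index is $1$, zero or negative according to the type of the lift. The criterion for having no fixed point follows. So does the inequality, because within each Nielsen class of $g$ all the indices have the same sign.
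\end{proof}

\begin{proof}[Proof of Corollary \ref{disk}]
The set $K$ has at least two points, so our results apply to $S=\D\setminus K$. The ends of $S$ are the points of $K$ and one outer end. Hence an isotopy of $S$ starting at $f$ extends to an isotopy of $\D$ relative to $K$.

If there is an elliptic lift, Theorem \ref{opt} gives the first case and excludes the second. If there is none, the homeomorphism $g$ of Theorem \ref{main} has only isolated fixed points of negative index, and none of them in $K$. So $g$ has no simple closed curve of index $1$. By Franks' lemma \cite{franks}, an open disk disjoint from its image is then disjoint from all its iterates. So every non-fixed point is wandering, and the second case holds. This is impossible when $K$ is compact.

Suppose finally that $f$ satisfies the hypothesis of Theorem \ref{xavier}, and that $K$ is the union of the given orbits. For each $p\in\ell$ choose half-disks $U_0^p\supset U_1^p\supset\cdots$ shrinking to $p$. We require that their boundary crosscuts be pairwise disjoint and miss $K$, and that each piece of $\D$ cut out by all these crosscuts meet $K$. Each piece is an ideal polygon with finitely many punctures. Triangulate it so that every triangle has a vertex in $K$. The resulting triangulation of $S$ is admissible, because every triangle of $T$ has a parabolic vertex. Use it to construct $g$.

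Given $n$, we have $f^{\pm1}(U_m^p)\subset U_n^p$ for all large $m$. The components of the preimage of $U_n^p\setminus K$ in $\Hy$ are bounded by edges of $T$, so they are convex. Remark \ref{local} then gives $g^{\pm1}(U_m^p)\subset\overline{U_n^p}$. So $g$ extends to a homeomorphism of $\D\cup\ell$, and it agrees with $f$ on $K$. By Theorem \ref{xavier}, $g$ has a simple closed curve of index $1$. Therefore $f$ has an elliptic lift.
\end{proof}

\end{document}
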